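\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\AA{\mathcal{A}}
\def\BB{\mathcal{B}}
\def\DD{\mathcal{D}}
\def\GG{\mathcal{G}}
\def\KK{\mathcal{K}}
\def\OO{\mathcal{O}}
\def\YY{\mathcal{Y}}
\def\NT{\mathcal{N}\mathcal{T}}
\def\gxp{G\rtimes_\theta P}
\def\girth{\operatorname{girth}}
\def\diam{\operatorname{diam}}
\def\Homeo{\operatorname{Homeo}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The $K$-theory formula for right LCM semigroups]{The $K$-theory formula for right LCM semigroups: extensions and counterexamples}
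\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under Baum--Connes hypotheses, the reduced $C^*$-algebra of a right LCM semigroup $S$ has the same $K$-theory as that of its group of units. We show that this formula is false in general: there are left Ore right LCM semigroups with $K_*(C_r^*(S))=0$, and they can be chosen either quasi-lattice ordered or finitely generated. On the other hand, we prove the formula for the reduced and the full $C^*$-algebra of an algebraic dynamical system $(G,P,\theta)$ under hypotheses on $P$ alone, with $G$ an arbitrary countable group. The same argument computes the $K$-theory of Nica-Toeplitz algebras of product systems over $P$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

\noindent The Toeplitz algebra has the $K$-theory of $\C$. Cuntz, Echterhoff and Li \cite{CEL1,CEL2} found a far-reaching generalisation of this fact to semigroup $C^*$-algebras. It takes its simplest form for \emph{right LCM semigroups}, that is, left cancellative semigroups in which every non-empty intersection of two principal right ideals is principal. If $S$ is such a semigroup and $S^*$ is its group of units, the expected answer is
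\begin{equation}\label{eq: formula}
K_*(C_r^*(S))\cong K_*(C_r^*(S^*)).
\end{equation}
For cancellative $S$, the isomorphism should come from the inclusion $\Psi_S:C_r^*(S^*)\to C_r^*(S)$.

Brownlowe, Larsen and Stammeier \cite[Theorem 5.3]{BLS} proved \eqref{eq: formula} when $S$ is left Ore and the group $S^{-1}S$ satisfies the Baum--Connes conjecture with certain coefficients. Their motivation came from \emph{algebraic dynamical systems} $(G,P,\theta)$, in which a right LCM semigroup $P$ acts on a group $G$ by injective endomorphisms. They identified the $C^*$-algebra $\AA[G,P,\theta]$ of such a system with the full semigroup $C^*$-algebra of $\gxp$, and computed its $K$-theory under the further assumption that the full and reduced algebras coincide \cite[Corollary 5.5]{BLS}.

The hypotheses have since been weakened. Li \cite[Corollary 1.4]{Li} proved \eqref{eq: formula} whenever $S$ embeds in a group satisfying the Baum--Connes conjecture with coefficients. Miller \cite{Mil} and Li and Miller \cite[Theorem A]{LM} dispensed with the embedding. The latter result gives \eqref{eq: formula} if the groupoid of $S$ is Hausdorff and both it and $S^*$ satisfy the Baum--Connes conjecture. For $S=\gxp$, all these results impose a Baum--Connes condition that involves $G$. The homological analogue of \eqref{eq: formula} needs no hypotheses at all, see \cite{LM}, and it is natural to ask whether \eqref{eq: formula} always holds.

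This paper has two aims: to remove every hypothesis on $G$, and to show that the unconditional formula is false. Our results are as follows.
\begin{itemize}[leftmargin=1cm]
\item[(1)] Let $(G,P,\theta)$ be any algebraic dynamical system. If $P$ embeds in a group satisfying the Baum--Connes conjecture with coefficients, then \eqref{eq: formula} holds for $\gxp$. If $P$ embeds in a group with the Haagerup property, then also $K_*(\AA[G,P,\theta])\cong K_*(C^*(G\rtimes_\theta P^*))$, whether or not the regular representation is faithful (Theorem~\ref{thm: ADS}). There is a corresponding result for compactly aligned product systems over $P$ (Corollary~\ref{cor: product systems}).

\item[(2)] There are left Ore right LCM semigroups $S$ with $K_0(C_r^*(S))=K_1(C_r^*(S))=0$. One of them is the positive cone of a quasi-lattice ordered group in the sense of Nica \cite{Nic}, and another is finitely generated (Theorem~\ref{thm: vanishing}). In particular, the hypothesis on $P$ in (1) cannot be dropped, even for trivial $G$.

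\item[(3)] The map $K_*(\Psi_S)$ can also fail to be surjective, for a right LCM semigroup that is both left and right Ore (Proposition~\ref{prop: not surjective}). The analogue of \eqref{eq: formula} for full $C^*$-algebras fails for a finitely generated semigroup of this kind with trivial units (Proposition~\ref{prop: full}).
\end{itemize}

For $P=\N$, the statement on product systems is Pimsner's computation of the $K$-theory of Toeplitz algebras \cite{Pim}, which can be iterated to reach $\N^k$, compare \cite{Fle}. For trivial $G$, the first statement in (1) is Li's result. Our proof follows the going-down strategy of \cite{CEL1,CEL2}, and uses the smash product of a Fell bundle as \cite{Li} uses the Morita enveloping action. The point is to grade by $P$ only, so that $G$ stays inside the coefficients.

The counterexamples rest on projections obtained from a spectral gap. This idea is taken from Higson, Lafforgue and Skandalis \cite{HLS}, who used it to disprove both injectivity and surjectivity of the assembly map for groupoids. For a disjoint union of expanders of large girth, the coarse assembly map remains injective \cite{WY}. We instead join the expanders into one connected graph, on which the projection can be shifted, and this kills the class of the unit. Theorems of Osajda \cite{Osa} and Gruber \cite{Gru} allow us to place this graph inside a group. Counterexamples to the Baum--Connes conjecture without coefficients have recently been announced in \cite{OAI}; we do not use them.

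We treat $K$-theory only, and not $K$-homology. We do not know whether \eqref{eq: formula} can fail for a semigroup that is at once cancellative, finitely generated and without non-trivial units. In particular, our results do not settle the case of Artin monoids.

Section~\ref{sec: positive} contains the proof of (1). In Section~\ref{sec: tower} we construct the connected graph and derive a relation in $K_0$. In Section~\ref{sec: vanishing} we transfer this relation to semigroups and prove (2). Section~\ref{sec: examples} contains the examples in (3), and an elementary finitely presented counterexample that is not right cancellative.

Throughout, groups and semigroups are countable, and semigroups have an identity. The generating isometries of $C^*(S)$ and $C_r^*(S)$ are denoted by $v_s$ and $V_s$. Square brackets around a set of operators denote its closed linear span.

\section{The $K$-theory for product systems and algebraic dynamical systems}\label{sec: positive}

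\noindent In this section $P$ is a right LCM subsemigroup of a group $\Lambda$. We first isolate the structure shared by the algebras that we wish to treat.

\begin{definition}\label{def: Nica family}
A \emph{Nica family} in a separable $C^*$-algebra $B$ is a family $(X_p)_{p\in P}$ of closed subspaces such that
\begin{enumerate}
\item[(N1)] $X_1$ is a $C^*$-subalgebra and $[X_pX_q]=X_{pq}$ for all $p,q\in P$;
\item[(N2)] $X_p^*X_q\subset [X_{p'}X_{q'}^*]$ if $pP\cap qP=rP$ and $r=pp'=qq'$, while $X_p^*X_q=0$ if $pP\cap qP=\emptyset$;
\item[(N3)] $X_1$ has zero intersection with the algebraic sum $\sum_{p\notin P^*}[X_pX_p^*]$.
\end{enumerate}
\end{definition}

\noindent Write $X(p,q)=[X_pX_q^*]$. By (N2) we have $X_p^*X_p\subset X_1$. For $x\in P^*$ it follows that $X_x^*=[X_x^*X_xX_{x^{-1}}]\subset X_{x^{-1}}$, and by symmetry $X_x^*=X_{x^{-1}}$. Hence $X(px,qx)=X(p,q)$. Moreover,
\begin{equation}\label{eq: Wick}
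X(p,q)X(s,t)\subset
\begin{cases}
X(pq',ts') & \text{if $qP\cap sP=rP$ and $r=qq'=ss'$,}\\
0 & \text{if $qP\cap sP=\emptyset$.}
\end{cases}
\end{equation}
So the spaces $B_g=[X(p,q)\mid pq^{-1}=g]$ form a Fell bundle $\BB$ over $\Lambda$. Let $\BB^0$ be the subbundle with fibre $X_x$ over $x\in P^*$ and zero fibres elsewhere.

\begin{lemma}\label{lem: independence}
Suppose the ideals $p_1P,\dots,p_nP$ are distinct, $b_i\in X(p_i,p_i)$, and $\sum_i b_i=0$. Then every $b_i$ is zero.
\end{lemma}
\begin{proof}
We may assume that $p_1P$ is maximal among the $p_iP$. Put $p=p_1$. For $i\neq1$, the space $X_p^*b_iX_p$ is zero or is contained in $X(p',p')$, where $pp'P=pP\cap p_iP$. By maximality, $p'\notin P^*$. Since $X_p^*b_1X_p\subset X_1$, (N3) gives $X_p^*b_1X_p=0$. As $b_1$ lies in the $C^*$-algebra $X(p,p)$, it vanishes. Now use induction on $n$.
\end{proof}

\begin{prop}\label{prop: Fell}
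If $\Lambda$ satisfies the Baum--Connes conjecture with coefficients, then $C_r^*(\BB^0)\to C_r^*(\BB)$ induces an isomorphism in $K$-theory. If $\Lambda$ has the Haagerup property, then so does $C^*(\BB^0)\to C^*(\BB)$.
\end{prop}
\begin{proof}
Let $e_{g,h}$ be the matrix units in $\KK=\KK(\ell^2(\Lambda))$. The smash product of $\BB$ is
\[
D=[B_{g^{-1}h}\otimes e_{g,h}\mid g,h\in\Lambda]\subset B\otimes\KK,
\]
and $k\in\Lambda$ acts on it by $b\otimes e_{g,h}\mapsto b\otimes e_{kg,kh}$. Define $D^0\subset D$ in the same way from $\BB^0$. Duality for Fell bundles \cite{Aba,EKQ} gives isomorphisms $D\rtimes_r\Lambda\cong C_r^*(\BB)\otimes\KK$ and $D\rtimes\Lambda\cong C^*(\BB)\otimes\KK$, which are natural in the bundle.

The going-down principle says that an equivariant homomorphism which induces isomorphisms on $K_*(-\rtimes H)$ for all finite subgroups $H$ induces an isomorphism on $K_*^{\mathrm{top}}(\Lambda;-)$, see \cite{CEO,ELPW}. For groups with the Haagerup property, the assembly maps for both the full and the reduced crossed product are isomorphisms \cite{HK}. So it suffices to fix a finite subgroup $H\subset\Lambda$ and show that $K_*(D^0\rtimes H)\to K_*(D\rtimes H)$ is an isomorphism.

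Let $\YY=\{yP\mid y\in\Lambda\}$. For $Y=yP$ put
\[
D_Y=[X(g^{-1}y,h^{-1}y)\otimes e_{g,h}\mid g,h\in\Lambda,\ y\in gP\cap hP].
\]
This depends only on $Y$. The $D_Y$ have dense sum in $D$, and $k\in\Lambda$ maps $D_Y$ onto $D_{kY}$. By \eqref{eq: Wick},
\begin{equation}\label{eq: graded}
D_YD_{Y'}\subset D_{Y\cap Y'}\ \text{ if }Y\cap Y'\in\YY,\qquad D_YD_{Y'}=0\ \text{ otherwise.}
\end{equation}
In particular, each $D_Y$ is a $C^*$-algebra. These algebras are linearly independent. Indeed, suppose a finite sum $\sum_Y d_Y$ with $d_Y\in D_Y$ vanishes, and let $Y_1$ be maximal among its indices. Multiplying by $d_{Y_1}^*$ expresses $d_{Y_1}d_{Y_1}^*$ as a sum of elements of algebras $D_Y$ with $Y\subsetneq Y_1$. Lemma~\ref{lem: independence} shows that each diagonal entry of $d_{Y_1}d_{Y_1}^*$ is zero, so $d_{Y_1}=0$.

Let $D_Y^0$ be the corner of $D_Y$ cut out by the projection onto $\ell^2(yP^*)$. Then $D^0=\bigoplus_{Y\in\YY}D_Y^0$. The corner is full, because $X(p,q)\otimes e_{g,h}=[(X_p\otimes e_{g,y})(X_q\otimes e_{h,y})^*]$ for $p=g^{-1}y$ and $q=h^{-1}y$.

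Call a finite set $F\subset\YY$ \emph{saturated} if it is $H$-invariant and contains every intersection of its members that belongs to $\YY$. Each finite subset of $\YY$ lies in a saturated one. Put $D_F=\sum_{Y\in F}D_Y$ and $D_F^0=\bigoplus_{Y\in F}D_Y^0$. We show by induction on $|F|$ that $D_F$ is closed and that $K_*(D_F^0\rtimes H)\to K_*(D_F\rtimes H)$ is an isomorphism.

Let $O$ be the $H$-orbit of a maximal element of $F$. Then $F'=F\setminus O$ is saturated. By \eqref{eq: graded} and induction, $D_{F'}$ is a closed ideal of $\overline{D_F}$, and it contains $D_YD_{Y'}$ for distinct $Y,Y'\in O$. So $\bigoplus_{Y\in O}D_Y\to\overline{D_F}/D_{F'}$ is a $*$-homomorphism with dense range. It is injective by linear independence, and hence is an isomorphism. Thus $D_F$ is closed, and we have an $H$-equivariant map of extensions
\[
\begin{array}{ccccccccc}
0&\to&D_{F'}^0&\to&D_F^0&\to&\bigoplus_{Y\in O}D_Y^0&\to&0\\
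&&\downarrow&&\downarrow&&\downarrow&&\\
0&\to&D_{F'}&\to&D_F&\to&\bigoplus_{Y\in O}D_Y&\to&0.
\end{array}
\]
The right-hand arrow is the inclusion of a full corner, and remains so after taking crossed products by $H$. The five lemma completes the induction. Continuity of $K$-theory finishes the proof.
\end{proof}

\noindent We refer to \cite[Section 6]{BLS} for compactly aligned product systems $M$ over $P$ and their Nica-Toeplitz algebras $\NT(M)$. Let $\NT_r(M)$ be the image of $\NT(M)$ in the Fock representation on $\bigoplus_p M_p$.

\begin{cor}\label{cor: product systems}
Let $M$ be a compactly aligned product system over $P$ with separable fibres and nondegenerate left actions, and view $M|_{P^*}$ as a Fell bundle. If $\Lambda$ satisfies the Baum--Connes conjecture with coefficients, then $C_r^*(M|_{P^*})\to\NT_r(M)$ induces an isomorphism in $K$-theory. If $\Lambda$ has the Haagerup property, then so does $C^*(M|_{P^*})\to\NT(M)$.
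\end{cor}
\begin{proof}
In either algebra, let $X_p$ be the image of $M_p$. The coefficient algebra acts faithfully on the summand $M_1$ of the Fock module, so $M_p\to X_p$ is isometric and (N1) holds. That summand is annihilated by $X_p^*$ for $p\notin P^*$, which gives (N3). As in \cite{Fow}, Nica covariance gives (N2): if $pP\cap qP=rP$ and $r=pp'=qq'$, then
\[
X_p^*X_q\subset[X_p^*X(p,p)X(q,q)X_q]\subset[X_p^*X_rX_r^*X_q]\subset[X_{p'}X_{q'}^*],
\]
and $X(p,p)X(q,q)=0$ if $pP\cap qP=\emptyset$.

The relations defining $\NT(M)$ are identities within the fibres of $\BB$, so they hold in $C^*(\BB)$. This provides an inverse to the canonical map $C^*(\BB)\to\NT(M)$. On $\NT_r(M)$, compression to the summands $M_p$ is a faithful conditional expectation onto $B_1$ that vanishes on $B_g$ for $g\neq1$. The existence of such an expectation characterises $C_r^*(\BB)$, see \cite[Chapter 19]{Exe}. Now apply Proposition~\ref{prop: Fell}.
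\end{proof}

\noindent In an algebraic dynamical system $(G,P,\theta)$, the injective endomorphisms $\theta_p$ are required to satisfy $\theta_p(G)\cap\theta_q(G)=\theta_r(G)$ whenever $pP\cap qP=rP$. Our positive result for these systems places no condition on $G$.

\begin{thm}\label{thm: ADS}
Let $(G,P,\theta)$ be an algebraic dynamical system, and suppose that $P$ embeds in a group $\Lambda$.
\begin{enumerate}[(i)]
\item If $\Lambda$ satisfies the Baum--Connes conjecture with coefficients, then the canonical map $K_*(C_r^*(G\rtimes_\theta P^*))\to K_*(C_r^*(\gxp))$ is an isomorphism.
\item If $\Lambda$ has the Haagerup property, then the canonical map $K_*(C^*(G\rtimes_\theta P^*))\to K_*(\AA[G,P,\theta])$ is an isomorphism.
\end{enumerate}
\end{thm}
\begin{proof}
By \cite[Theorems 4.4 and 7.9]{BLS}, we have $\AA[G,P,\theta]\cong C^*(\gxp)\cong\NT(M)$ for a compactly aligned product system $M$ with coefficient algebra $C^*(G)$, and $M_p$ corresponds to $[v_{(g,p)}\mid g\in G]$. Thus $M|_{P^*}$ is the semidirect product bundle for the action of $P^*$ on $C^*(G)$. Its full $C^*$-algebra is $C^*(G\rtimes_\theta P^*)$, so (ii) follows from Corollary~\ref{cor: product systems}.

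For (i), put $X_p=[V_{(g,p)}\mid g\in G]\subset C_r^*(\gxp)$. Conditions (N1) and (N2) pass to this quotient. Since $G$ acts freely on $\gxp$, we have $X_1=C_r^*(G)$. This algebra acts faithfully on $\ell^2(G\times\{1\})$, which is annihilated by $X_p^*$ for $p\notin P^*$. So (N3) holds. Compression to the subspaces $\ell^2(G\times\{p\})$ shows as before that $C_r^*(\gxp)=C_r^*(\BB)$. Finally, $C_r^*(\BB^0)=C_r^*(G)\rtimes_rP^*=C_r^*(G\rtimes_\theta P^*)$, and Proposition~\ref{prop: Fell} applies.
\end{proof}

\section{A tower of expanders in a Cayley graph}\label{sec: tower}

\noindent We now turn to the counterexamples. In this section we construct a group $\Gamma$, a partially ordered set $E$ on which it acts, and a $K_0$-relation that holds whenever $E$ is represented by subsets of a free $\Gamma$-set.

Cycles in graphs are always simple. A \emph{labelling} assigns to each oriented edge a letter from a finite alphabet with formal inverses, so that reversing the edge inverts the letter. It is \emph{reduced} if the edges leaving any vertex have distinct labels. A \emph{piece} is a non-backtracking path whose label is also the label of a different path. A reduced labelling satisfies $C'(1/6)$ if every piece contained in a cycle $\gamma$ has length less than $|\gamma|/6$. We need two results from graphical small cancellation theory.

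\begin{thm}[{\cite[Theorem 2.7]{Osa}}]\label{thm: Osajda}
Let $0<\eta\le1/6$. Let $(\Theta_i)$ be a sequence of disjoint finite connected graphs with uniformly bounded degrees such that $\diam\Theta_i/\girth\Theta_i$ is bounded and $1<\lfloor\eta\girth\Theta_i\rfloor<\lfloor\eta\girth\Theta_{i+1}\rfloor$ for all $i$. Then $\bigsqcup_i\Theta_i$ has a reduced labelling for which every piece in $\Theta_i$ has length less than $\eta\girth\Theta_i$.
\end{thm}

\begin{thm}[{\cite[Theorem 2.18 and Lemma 4.1]{Gru}}]\label{thm: Gruber}
Let $Z$ be a connected graph with a $C'(1/6)$ labelling, and let $\Gamma$ be the group generated by the letters, with the labels of closed paths as relators. Then $\Gamma$ is torsion-free, and every label-preserving map from $Z$ to the Cayley graph of $\Gamma$ is injective.
\end{thm}

\noindent For each prime $q\equiv1\pmod{20}$, Lubotzky, Phillips and Sarnak \cite{LPS} constructed a connected $6$-regular graph with $q(q^2-1)/2$ vertices, girth at least $2\log_5q$ and diameter $O(\log q)$, whose adjacency eigenvalues other than $6$ lie in $[-2\sqrt5,2\sqrt5]$. By the prime number theorem for arithmetic progressions, there is such a prime in $[3^n,2\cdot3^n]$ for all large $n$. Let $Z_n$ be the corresponding graph and $N_n$ its number of vertices. For large $n$ and an absolute constant $C_0$,
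\[
27^n/3\le N_n\le N_{n+1}\le250N_n,\qquad \girth Z_n\ge n,\qquad \diam Z_n\le C_0n.
\]

\begin{prop}\label{prop: tower}
There are $n_0$ and maps of vertex sets $f:Z_{n+1}\to Z_n$, $n\ge n_0$, with the following property. The connected graph $Z$ obtained from $\bigsqcup_{n\ge n_0}Z_n$ by joining each $y\notin Z_{n_0}$ to $f(y)$ has a $C'(1/6)$ labelling.
\end{prop}
\begin{proof}
Take $n_0=2^{k_0}$ with $k_0$ large, and say that the vertices of $Z_n$ have \emph{level} $n$. We add the new edges one at a time, in order of increasing level, and give no vertex more than $500$ preimages. All degrees then stay below $2^9$.

Suppose $f(y)$ is to be chosen for $y\in Z_{n+1}$. At most $N_n/2$ vertices of $Z_n$ already have $500$ preimages. In the graph built so far, the ball of radius $n/3$ about $y$ has at most $2^{9(n/3+1)}=512\cdot8^n<N_n/2$ vertices. So we can choose $f(y)$ outside both sets.

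Consider a cycle in $Z$ whose highest level is $n$. Either it lies in $Z_n$, or the last of its edges to be added joins levels $n$ and $n-1$. In the second case the rest of the cycle has length greater than $(n-1)/3$. It follows that
\begin{equation}\label{eq: long cycles}
\text{every cycle through a vertex of level $n$ has length at least $n/3$.}
\end{equation}

For $k\ge k_0$, let $W_k$ be the subgraph of $Z$ induced on the levels in $[2^{k-1},2^{k+2}]$. Following $f$ leads from any vertex of $W_k$ to its lowest level in at most $2^{k+2}$ steps. So $W_k$ is connected, and there is a constant $C\ge1$, independent of $k$ and $k_0$, with
\[
2^k/6\le\girth W_k\le2\diam W_k+1\le C2^k.
\]
Put $\eta=1/(36C)$, and choose $m\ge4$ with $2^m\ge12C$. For $k$ in a fixed residue class modulo $m$, the graphs $W_k$ are disjoint, and their girths at least double at each step. If $k_0$ is so large that $\eta2^{k_0}\ge12$, then Theorem~\ref{thm: Osajda} applies to each of these $m$ sequences.

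Label each oriented edge of $Z$ by an $m$-tuple. Its $j$th entry is the label of the edge in the graph $W_k$ with $k\equiv j\pmod m$ that contains it, or a blank if there is no such graph. If $x$ has level $n\in[2^k,2^{k+1})$, then $W_k$ contains the ball of radius $2^{k-1}$ about $x$. Hence every tuple has a non-blank entry, and we obtain a reduced labelling of $Z$.

With $x$, $n$ and $k$ as above, let $l=\lceil\eta\girth W_k\rceil\le2^k/18$. A non-backtracking path of length $l$ from $x$ lies in $W_k$. Any path with the same label has no blanks in the corresponding entry, so it lies in some $W_{k'}$ with $k'\equiv k\pmod m$. By Theorem~\ref{thm: Osajda}, the two paths coincide. Since a path is determined by its label and its initial vertex, every piece starting at $x$ has length less than $l\le n/18$. Together with \eqref{eq: long cycles}, this is $C'(1/6)$.
\end{proof}

\noindent We add to each label the change of level along the edge, which is $0$ or $\pm1$. This preserves $C'(1/6)$. Let $\Sigma$ be the set of labels that occur, and let $\Sigma_0$ and $\Sigma_{-1}$ consist of those with change of level $0$ and $-1$. From now on, $\Gamma$ is the torsion-free group given by Theorem~\ref{thm: Gruber}. We regard $Z$ as a subgraph of its Cayley graph, with $1\in Z_{n_0}$. Note that
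\begin{equation}\label{eq: no common cycle}
gZ\text{ and }hZ\text{ have no common cycle if }g\neq h,
\end{equation}
since otherwise a whole cycle of $Z$ would be a piece.

\begin{definition}
A \emph{quasi-lattice} is a partially ordered set in which any two elements $A,B$ with a common upper bound have a least one, denoted $A\vee B$. An injective map $j$ of quasi-lattices is a \emph{strong embedding} if $j(A)\vee j(B)$ exists precisely when $A\vee B$ does, and then equals $j(A\vee B)$.
\end{definition}

\noindent Identify subgraphs of the Cayley graph with their sets of edges. Let $E$ consist of the translates $gZ$ and of the non-empty finite forests contained in some translate, ordered by inclusion. By \eqref{eq: no common cycle}, the translates are distinct maximal elements. Since $\Gamma$ is torsion-free, it acts freely on $E$.

The set $E$ is a quasi-lattice. Indeed, if $A$ and $B$ have an upper bound, they lie in some $gZ$. If $A\cup B$ has no cycle, then $A\vee B=A\cup B$. Otherwise $gZ$ is their only upper bound.

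\begin{prop}\label{prop: swindle}
Let $\Omega$ be a free $\Gamma$-set, with permutation representation $\lambda$ on $\ell^2(\Omega)$. Let $(\Omega_A)_{A\in E}$ be subsets of $\Omega$ such that
\begin{equation}\label{eq: covariant}
g\Omega_A=\Omega_{gA},\qquad
\Omega_A\cap\Omega_B=\begin{cases}\Omega_{A\vee B}&\text{if $A\vee B$ exists,}\\ \emptyset&\text{otherwise.}\end{cases}
\end{equation}
If $\DD$ is a $C^*$-algebra of operators on $\ell^2(\Omega)$ containing all the $1_{\Omega_A}\lambda_g$, then the class of $1_{\Omega_Z}$ in $K_0(\DD)$ is zero.
\end{prop}
\begin{proof}
For $s\in\Sigma$, let $\varepsilon_s\in E$ be the edge that leaves $1$ with label $s$. Consider the elements
\[
a=\sum_{s\in\Sigma_0}1_{\Omega_{\varepsilon_s}}\lambda_s,\qquad b=\sum_{s\in\Sigma_{-1}}1_{\Omega_{\varepsilon_s}}\lambda_s,\qquad e=1_{\Omega_Z}
\]
of $\DD$. We compute them on each orbit $\Gamma\omega$.

By \eqref{eq: covariant}, the set $I_\omega=\{A\in E\mid\omega\in\Omega_A\}$ is downward closed, and any two of its elements have a join in $I_\omega$. Let $Z_\omega$ be the union of its members. Identify $\ell^2(\Gamma\omega)$ with $\ell^2(\Gamma)$ through $g^{-1}\omega\leftrightarrow g$. Then $(1_{\Omega_{\varepsilon_s}}\lambda_s\xi)(g)$ is $\xi(gs)$ if the edge $g\varepsilon_s$ lies in $Z_\omega$, and is zero otherwise. So $a$ acts as the adjacency operator of the $\Sigma_0$-labelled edges of $Z_\omega$. In particular, $a$ is self-adjoint. The projection $e$ acts as the characteristic function of $\{g\mid gZ\in I_\omega\}$.

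Suppose first that $I_\omega$ contains no translate of $Z$. Then $e$ vanishes on the orbit. Any finitely many edges of $Z_\omega$ lie in one member of $I_\omega$, so they form a forest inside a translate of $Z$. Hence the $\Sigma_0$-labelled edges of $Z_\omega$ form a forest with degrees at most $6$. The norm of $a$ on this orbit is therefore at most that of the adjacency operator of the $6$-regular tree, which is $2\sqrt5$.

Otherwise we can choose $\omega$ in its orbit so that $Z\in I_\omega$. Then $Z_\omega=Z$ by maximality, and $e$ acts as the projection onto $\C\delta_1$. The operator $a$ acts as the direct sum of the adjacency operators of the $Z_n$, and as zero off $Z$. Its eigenspace for $6$ has the orthonormal basis $\xi_n=N_n^{-1/2}1_{Z_n}$, $n\ge n_0$. The operator $b$ acts by composition with $f$, so
\[
b\xi_n=(N_{n+1}/N_n)^{1/2}\xi_{n+1}.
\]

It follows that $a$ has spectrum in $[-2\sqrt5,2\sqrt5]\cup\{6\}$, so its spectral projection $p$ for $\{6\}$ belongs to $\DD$. Since $pb^*bp\ge p$, we can form $w=bp(pb^*bp)^{-1/2}\in\DD$, with the inverse taken in $p\DD p$. On orbits of the first kind, $p$, $w$ and $e$ vanish. On orbits of the second kind, $w\xi_n=\xi_{n+1}$, and $u=N_{n_0}^{1/2}pe$ maps $\delta_1$ to $\xi_{n_0}$. Therefore
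\[
w^*w=p,\qquad u^*u=e,\qquad ww^*+uu^*=p.
\]
Thus $[p]+[e]=[p]$ in $K_0(\DD)$.
\end{proof}

\section{Left Ore right LCM semigroups with vanishing $K$-theory}\label{sec: vanishing}

\noindent A semigroup $S$ is left Ore precisely when it lies in a group $\GG$ with $\GG=S^{-1}S$. A pair $(\GG,S)$ is quasi-lattice ordered precisely when $S$ is the positive cone of a left-invariant order that makes $\GG$ a quasi-lattice. This section is devoted to our main result.

\begin{thm}\label{thm: vanishing}
\leavevmode
\begin{enumerate}[(i)]
\item There is a quasi-lattice ordered group $(\GG,S)$ such that $\GG=S^{-1}S$ and $K_*(C_r^*(S))=0$. Moreover, every countable group is the group of units of a left Ore right LCM semigroup whose reduced $C^*$-algebra has zero $K$-theory.
\item There is a finitely generated left Ore right LCM semigroup $S$ such that $K_*(C_r^*(S))=0$.
\end{enumerate}
\end{thm}

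\noindent The canonical trace shows that $[1]$ has infinite order in $K_0(C_r^*(S^*))$. So for these semigroups the two sides of \eqref{eq: formula} are not isomorphic, even rationally. We begin with two lemmas that reduce the theorem to an embedding problem for $E$.

\begin{lemma}\label{lem: unit}
Let $T$ be a subsemigroup of a group $\GG\supset\Gamma$ such that any two left translates of $T$ are disjoint or intersect in a left translate of $T$. If there are left translates $\Omega_A$ of $T$ that satisfy \eqref{eq: covariant}, then $T$ is right LCM and $[1]=0$ in $K_0(C_r^*(T))$.
\end{lemma}
\begin{proof}
The first claim is immediate. The space $\DD=[1_{xT}\lambda_g\mid x,g\in\GG]$ is a $C^*$-algebra on $\ell^2(\GG)$. In it, each $1_{xT}$ is equivalent to $1_T$ through $1_{xT}\lambda_x$. So $1_T$ is full, and its class in $K_0(\DD)$ is zero by Proposition~\ref{prop: swindle}.

We have $1_T(1_{xT}\lambda_g)1_T=1_{T\cap xT\cap gT}\lambda_g$. If this is not zero, then $T\cap xT\cap gT=pT$ with $p\in T$ and $q=g^{-1}p\in T$, and the operator equals $V_pV_q^*$. Hence $1_T\DD1_T=C_r^*(T)$. The inclusion of this full corner is an isomorphism on $K_0$.
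\end{proof}

\begin{lemma}\label{lem: absorb}
Let $T$ and $S$ be left cancellative semigroups with $[1]=0$ in $K_0(C_r^*(T))$. Suppose that for every finite $F\subset S$ there is a decomposition $S\cong T\times R$ under which $F\subset\{1\}\times R$. Then $K_*(C_r^*(S))=0$.
\end{lemma}
\begin{proof}
By continuity, each class comes from the subalgebra generated by finitely many $V_s$. So it lies in the image of the map induced by
\[
C_r^*(R)\to C_r^*(T)\otimes_{\min}C_r^*(R)=C_r^*(S),\qquad x\mapsto1\otimes x,
\]
for some such decomposition. That map is the external product with $[1]=0$.
\end{proof}

\noindent The next construction glues copies of a quasi-lattice along a tree. It is close to the passage from a category to its universal monoid, compare \cite{Weh}.

\begin{lemma}\label{lem: tree}
Let a torsion-free group $H$ act freely by automorphisms on a countable quasi-lattice $Q$, and let $o\in Q$. Then there are a torsion-free group $H'\supset H$, a left-invariant order making $H'$ a quasi-lattice, and an $H$-equivariant strong embedding $Q\to H'$ that sends $o$ to $1$.
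\end{lemma}
\begin{proof}
Choose a set $R\ni o$ of orbit representatives. Let $H'$ be the free product of $H$ with the free group on letters $t_r$, $r\in R\setminus\{o\}$, and put $t_o=1$. Identify $hr\in Q$ with $ht_r\in H'$.

Consider the graph with vertex set $H'\sqcup H'/H$ in which $x\in H'$ is joined to $xt_r^{-1}H$ for each $r\in R$. It is the Bass--Serre tree of the graph of groups with two vertex groups $\{1\}$ and $H$ and with edges indexed by $R$. The neighbours of $gH$ form the set $gQ$, which we call a \emph{sheet}. Translating the order of $Q$ gives a well-defined order on each sheet.

For $x,y\in H'$, let $x=x_0,\dots,x_k=y$ be the elements of $H'$ on the geodesic from $x$ to $y$. Declare $x\le y$ if $x_{i-1}<x_i$ in their common sheet for every $i$. This relation is left-invariant, reflexive and antisymmetric. Two increasing geodesics concatenate to an increasing geodesic unless the two steps at the junction lie in one sheet. In that case these steps merge into a single increasing step, and we again get a geodesic. So the relation is transitive.

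Suppose that $x,y\le z$, and consider the median of $x,y,z$ in the tree. If it is some $x_i$, then
\[
x_0<\dots<x_i>\dots>x_k\quad\text{and}\quad x_i\le z,
\]
and we put $u=x_i$. Otherwise it is the centre of the sheet containing some pair $x_{i-1},x_i$. The geodesics from $x$ and $y$ to $z$ then leave that sheet through one point $z'\le z$, and
\[
x_0<\dots<x_{i-1}<z'>x_i>\dots>x_k.
\]
In this case let $u$ be the join of $x_{i-1}$ and $x_i$ in the sheet. In both cases $x,y\le u\le z$.

The element $u$ does not depend on $z$. It is the largest of the $x_j$ if all consecutive pairs are comparable, and otherwise it is the join, in their sheet, of the unique incomparable consecutive pair. Hence $u=x\vee y$. The case $k=1$ shows that $Q\to H'$ is a strong embedding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: vanishing}(i)]
Lemma~\ref{lem: tree} gives a torsion-free quasi-lattice ordered group $(\GG_0,T_0)$ containing $\Gamma$, and a $\Gamma$-equivariant strong embedding $j:E\to\GG_0$. We enlarge it repeatedly in order to create lower bounds.

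Given a torsion-free quasi-lattice ordered group $(\GG_n,T_n)$, let $Q_n$ be the set of non-empty finite unions of left translates of $T_n$, ordered by reverse inclusion. A non-empty intersection of two members of $Q_n$ lies in $Q_n$. So $Q_n$ is a quasi-lattice, and $x\mapsto xT_n$ is a strong embedding $\GG_n\to Q_n$. Each member of $Q_n$ has a finite non-empty set of minimal elements, so the torsion-free group $\GG_n$ acts freely on $Q_n$.

Apply Lemma~\ref{lem: tree} with $o=T_n$ to obtain $(\GG_{n+1},T_{n+1})$. The inclusion of groups $\GG_n\subset\GG_{n+1}$ is the composite $\GG_n\to Q_n\to\GG_{n+1}$, so it is a strong embedding. Any $x,y\in\GG_n$ have a lower bound in $\GG_{n+1}$, namely the image of $xT_n\cup yT_n$.

Put $\GG_\infty=\bigcup_n\GG_n$ and $T=\bigcup_nT_n$. Then $(\GG_\infty,T)$ is quasi-lattice ordered. For $g\in\GG_\infty$, choose $x\le1,g$. Then $x^{-1}$ and $x^{-1}g$ lie in $T$, so $\GG_\infty=T^{-1}T$. Lemma~\ref{lem: unit} with $\Omega_A=j(A)T$ gives $[1]=0$ in $K_0(C_r^*(T))$.

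Now take $\GG=\bigoplus_\N\GG_\infty$ and $S=\bigoplus_\N T$. This pair is quasi-lattice ordered with $\GG=S^{-1}S$, and $K_*(C_r^*(S))=0$ by Lemma~\ref{lem: absorb}. For any group $H$, the same lemma applies to the left Ore right LCM semigroup $S\times H$, whose group of units is $H$.
\end{proof}

\noindent For part (ii) we represent $E$ by clopen sets. Let $\widehat E$ be the set of downward closed subsets $I\subset E$, including $\emptyset$, such that any two elements of $I$ have a join that lies in $I$. This is a closed $\Gamma$-invariant subspace of $\{0,1\}^E$. It contains the sets $\{B\mid B\le A\}$, so $\Gamma$ acts faithfully on it. The non-empty clopen sets
\[
U_A=\{I\in\widehat E\mid A\in I\},\qquad A\in E,
\]
satisfy the relations \eqref{eq: covariant}.

\begin{proof}[Proof of Theorem~\ref{thm: vanishing}(ii)]
We first find a semigroup $T$ as in Lemma~\ref{lem: unit} that is generated by a perfect group of units and one further element.

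Let $\mathcal C$ be the Cantor set, and let $\mathcal H$ be the group of compactly supported homeomorphisms of $\widehat E\times\mathcal C\times\N$. Embed $\Gamma$ in $\mathcal H$ by letting it act on the first factor of $\widehat E\times\mathcal C\times\{0\}$ and trivially elsewhere. There are countably many non-empty compact open sets, and all are Cantor sets. So $\mathcal H$ is transitive on these sets, and on pairs $U'\subsetneq U''$ of them.

Fix one such set $U$. Its stabiliser in $\mathcal H$ is an increasing union of copies of $\Homeo(\mathcal C)\times\Homeo(\mathcal C)$. It is perfect, because $\Homeo(\mathcal C)$ is simple \cite{And}. Choose a countable subgroup of $\mathcal H$ that contains $\Gamma$ and has the two transitivity properties. Write each of its elements that stabilises $U$ as a product of commutators of elements of $\mathcal H$ stabilising $U$, adjoin these elements, and iterate. This gives a countable group $\GG_0\supset\Gamma$ with both transitivity properties in which the stabiliser $H$ of $U$ is perfect.

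Put $T=\{g\in\GG_0\mid gU\subset U\}$. Its left translates are the sets $\{g\mid gU\subset U'\}$ with $U'$ non-empty, compact and open. Thus Lemma~\ref{lem: unit} applies with $\Omega_A=\{g\mid gU\subset U_A\times\mathcal C\times\{0\}\}$, and $[1]=0$ in $K_0(C_r^*(T))$. Given $g\in\GG_0$, choose $x$ with $xU=U\cup gU$. Then $x^{-1},x^{-1}g\in T$, so $\GG_0=T^{-1}T$. Transitivity on pairs gives $T=H\cup HsH$ for any fixed $s\in T\setminus H$.

We now use the wreath product method of \cite{NN}. Enumerate $H=\{h_1,h_2,\dots\}$, and define $\varphi\in H^\Z$ by $\varphi(2^i)=h_i$ and $\varphi=1$ elsewhere. For $i\neq j$, the supports of the shifts $\varphi(\,\cdot+2^i)$ and $\varphi(\,\cdot+2^j)$ meet at most in $0$. So their commutator is the commutator of $h_i$ and $h_j$, placed in coordinate $0$. As $H$ is perfect, the group $N$ generated by all shifts of $\varphi$ contains $\bigoplus_\Z H$. It normalises $\bigoplus_\Z T$ and $\bigoplus_\Z\GG_0$. With $\Z$ acting by shifts, put
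\[
S_0=\Big(\bigoplus_\Z T\Big)N,\qquad S=S_0\rtimes\Z,\qquad \GG=\Big(\Big(\bigoplus_\Z\GG_0\Big)N\Big)\rtimes\Z.
\]
The semigroup $S$ is generated by $\varphi$, the shift, their inverses, and the copy of $s$ in coordinate $0$. Clearly $\GG=S^{-1}S$. Every left translate of $S$ has the form
\[
xS=\{(y,n)\in\GG\mid y(i)\in x(i)T\text{ for all }i\in\Z\},\qquad x\in\bigoplus_\Z\GG_0.
\]
Intersections of translates can thus be computed coordinatewise, and $S$ is right LCM.

The support of each element of $S_0$ has density zero in $\Z$. So any finitely many elements of $S_0$ are trivial in some common coordinate. Since $N\supset\bigoplus_\Z H$, that coordinate splits off from $S_0$ as a direct factor $T$. Lemma~\ref{lem: absorb} gives $K_*(C_r^*(S_0))=0$. Finally $C_r^*(S)\cong C_r^*(S_0)\rtimes\Z$, and the Pimsner--Voiculescu sequence gives $K_*(C_r^*(S))=0$.
\end{proof}

\section{Examples}\label{sec: examples}

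\noindent In Theorem~\ref{thm: vanishing} it is the injectivity of $K_*(\Psi_S)$ that fails. The same $K_0$-relation also obstructs surjectivity.

\begin{prop}\label{prop: not surjective}
The semigroup $S=C(\widehat E,\N)\rtimes\Gamma$ is right LCM and both left and right Ore, with $S^*=\Gamma$. The map $K_1(\Psi_S)$ is not surjective.
\end{prop}
\begin{proof}
Here $C(\widehat E,\N)$ consists of the continuous functions with non-negative integer values, under addition. Let $\GG=C(\widehat E,\Z)\rtimes\Gamma$. Right least common multiples in $S$ are given by pointwise maxima. The constant function $\mathbf 1$ is central in $\GG$, and adding a large multiple of it moves any element of $\GG$ into $S$. This gives both Ore conditions. It also shows that $\lambda_{\mathbf 1}^{-n}V_s\lambda_{\mathbf 1}^n\to\lambda_s$ $*$-strongly on $\ell^2(\GG)$. Hence $V_s\mapsto\lambda_s$ defines a surjection $\pi:C_r^*(S)\to C_r^*(\GG)$. Let $J$ be its kernel.

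Write $\chi_A$ for the characteristic function of $U_A$. The subsets
\[
\Omega_A=\{(\phi,g)\in S\mid\phi\ge\mathbf 1-\chi_A,\ \phi\not\ge\mathbf 1\}
\]
of the free $\Gamma$-set $S$ satisfy \eqref{eq: covariant}, and
\[
1_{\Omega_A}=V_{\mathbf 1-\chi_A}(1-V_{\chi_A}V_{\chi_A}^*)V_{\mathbf 1-\chi_A}^*\in J.
\]
Proposition~\ref{prop: swindle} gives $[1-V_{\chi_Z}V_{\chi_Z}^*]=0$ in $K_0(J)$. Up to sign, this class is the index of the unitary $\lambda_{\chi_Z}$. So $[\lambda_{\chi_Z}]$ lies in the image of $K_1(\pi)$. It remains to show that it does not come from $K_1(C_r^*(\Gamma))$.

The functions $\mathbf 1$ and $\chi_A$ span $C(\widehat E,\Z)$, because their span is a ring and the $U_A$ generate the Boolean algebra of clopen sets. They are linearly independent: evaluate a linear relation first at $\emptyset$, and then at $\{B\mid B\le A\}$ for a minimal $A$ occurring in it. The group $\Gamma$ permutes this basis. So there is a homomorphism $d:\GG\to\Z$ that sends every $\chi_{gZ}$ to $1$, and sends $\Gamma$ and all other basis elements to $0$.

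The $*$-homomorphism $\lambda_x\mapsto\lambda_x\otimes z^{d(x)}$ induces a map
\[
K_1(C_r^*(\GG))\to K_1(C_r^*(\GG)\otimes C(\mathbb T))\cong K_1(C_r^*(\GG))\oplus K_0(C_r^*(\GG)).
\]
Its second component vanishes on the image of $K_1(C_r^*(\Gamma))$, and sends $[\lambda_{\chi_Z}]$ to $[1]\neq0$.
\end{proof}

\noindent Next we show that Theorem~\ref{thm: ADS}(ii) also needs a hypothesis on $P$. We use a group acting on an affine building. Garside structures of this kind appear in \cite{HH}.

\begin{prop}\label{prop: full}
There is a finitely generated right LCM semigroup $P$, both left and right Ore and with $P^*=\{1\}$, such that $K_0(C^*(P))=K_0(\AA[\{1\},P,\operatorname{id}])$ has rank at least two.
\end{prop}
\begin{proof}
Let $\mathbb K=\mathbb F_3((t))$, $\OO=\mathbb F_3[[t]]$ and $L_0=\OO^3$. By \cite{CMSZ}, some subgroup of $\mathrm{PGL}_3(\mathbb K)$ acts simply transitively on the homothety classes of $\OO$-lattices in $\mathbb K^3$. It is discrete and cocompact, so it has property (T), see \cite{BHV}. Its preimage $\GG$ in $\mathrm{GL}_3(\mathbb K)/\OO^\times$ acts simply transitively on the $\OO$-lattices themselves.

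Put $P=\{g\in\GG\mid gL_0\subset L_0\}$. Then $P^*=\{1\}$, and intersections of lattices give right least common multiples. Every element of $\GG$ is moved into $P$ by a power of the central element $t$, so both Ore conditions hold. The semigroup $P$ is generated by the elements $s_1,\dots,s_{13}$ for which $s_iL_0/tL_0$ is a plane in $L_0/tL_0\cong\mathbb F_3^3$. The spaces $ts_i^{-1}L_0/tL_0$ are the $13$ lines.

Let $\GG_0$ consist of the elements whose determinant has valuation zero. It embeds with finite index in $\GG/\langle t\rangle$, so it is infinite and has property (T). It is generated by the $s_i^{-1}s_j$. Indeed, for $g\in\GG_0$, the elementary divisor theorem joins $L_0$ to $gL_0$ by a chain of lattices in which consecutive terms are maximal sublattices of a common lattice.

Put $v_i=v_{s_i}$ and $a=\sum_iv_i\in C^*(P)$. We claim that $169$ is isolated in the spectrum of $a^*a$. Represent $C^*(P)$ faithfully. For $L=sL_0$ with $s\in P$, write $e_L=v_sv_s^*$, so that $e_Le_{L'}=e_{L\cap L'}$. Put $Q_k=e_{t^kL_0}$ and $R_k=Q_k-Q_{k+1}$, and let $Q_\infty$ be the strong limit of the $Q_k$. Both projections
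\[
v_iQ_kv_i^*=e_{t^ks_iL_0}\quad\text{and}\quad v_i^*Q_{k+1}v_i=e_{t^{k+1}s_i^{-1}L_0}
\]
lie between $Q_{k+1}$ and $Q_k$. Hence $v_iQ_\infty v_i^*=Q_\infty$ and $v_iR_k=(R_k+R_{k+1})v_iR_k$.

The range of $Q_\infty$ is therefore reducing, and on it $v$ extends to a unitary representation $\rho$ of $\GG$. There $a^*a=\sum_{i,j}\rho(s_i^{-1}s_j)$, which has a spectral gap below $169$ by property (T) of $\GG_0$.

On the complement, fix $k$ and put $x_i=R_kv_iR_k$ and $y_i=R_{k+1}v_iR_k$. Any five planes in $\mathbb F_3^3$ have zero intersection, as do any two lines. So
\[
\sum_ix_ix_i^*\le\sum_iR_ke_{t^ks_iL_0}\le4,\qquad \sum_iy_i^*y_i\le\sum_iR_ke_{t^{k+1}s_i^{-1}L_0}\le1.
\]
By the Cauchy--Schwarz inequality, $\|R_kaR_k\|\le2\sqrt{13}$ and $\|R_{k+1}aR_k\|\le\sqrt{13}$. Thus $\|a(1-Q_\infty)\|^2\le117$, and the claim follows.

Let $p\in C^*(P)$ be the spectral projection of $a^*a$ for $\{169\}$. Since any two principal right ideals of $P$ meet, every unitary representation of $\GG$ gives a representation of $C^*(P)$. It sends $p$ to the projection onto the $\GG_0$-invariant vectors. So the trivial representation takes the value $1$ on both $[1]$ and $[p]$, while the canonical trace of $C_r^*(\GG)$ takes the values $1$ and $0$. Hence $[1]$ and $[p]$ are linearly independent.
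\end{proof}

\noindent If right cancellation is not required, the shift in Proposition~\ref{prop: swindle} can be carried out without expanders, in a finitely presented semigroup.

\begin{example}\label{ex: fp}
Let $H=\langle a,b\mid aba=bab\rangle^+$ be the positive braid monoid on three strands. It embeds in the non-amenable group $B_3$, and any two of its elements $h,h'$ have a right least common multiple $h\vee h'$. Let $S$ be the set of pairs $(w,h)$, where $w$ is a word in two letters $x,y$ and $h\in H$, with product
\[
(w,h)(w',h')=\begin{cases}(ww',hh')&\text{if $w'$ does not contain $y$,}\\ (ww',h')&\text{if $w'$ contains $y$.}\end{cases}
\]
This is a left cancellative semigroup with trivial units and with presentation
\[
\langle a,b,x,y\mid aba=bab,\ ax=xa,\ bx=xb,\ ay=by=y\rangle^+.
\]
It is right LCM. Two principal right ideals are disjoint unless one of the two words is a prefix of the other. The intersection $(w,h)S\cap(ww',h')S$ is $(ww',h')S$ if $w'$ contains $y$, and is $(ww',h\vee h')S$ otherwise.

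The operator $c=V_a+V_b+V_a^*+V_b^*$ preserves each $\ell^2(\{w\}\times H)$. If $w$ contains $y$, it acts there as the scalar $4$. Otherwise it acts as the compression to $\ell^2(H)$ of the corresponding operator on $\ell^2(B_3)$, whose norm is less than $4$ by Kesten's criterion. So the projection $p$ onto the span of the pairs $(w,h)$ with $y$ occurring in $w$ belongs to $C_r^*(S)$. Sorting these words by their first letter gives
\[
p=V_xpV_x^*+V_yV_y^*.
\]
Hence $[1]=0$ in $K_0(C_r^*(S))$, and the unital map $\C=C_r^*(S^*)\to C_r^*(S)$ is zero in $K$-theory.
\end{example}

\end{document}
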